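\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\medskip\medskip\par}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\begin{document}
\begin{center}
{\Large\bf A short proof of the characterization of\\[2mm]
convolution maps with product estimates}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
Gl\"ockner determined when convolution of vector-valued test functions
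on a Lie group or locally compact group admits product estimates.
His proof builds on the continuity theorem of Birth and Gl\"ockner.
We give one short, elementary proof of both results. The necessary
conditions are all read off from an inequality at the identity
element, and for sufficiency the required seminorms are written down
explicitly. We also prove Gl\"ockner's companion theorem on the
multiplication map $C^r_c(M)\times E\to C^r_c(M,E)$.\vspace{3mm}
\end{abstract}
{\footnotesize {\em Classification}: 46A03, 46F05 (primary);
22D15, 22E30, 42A85.}

\section{Introduction}
The subject of this article is the main theorem of \cite{Glo}, which
compares continuity of convolution maps with a stronger property,
the existence of product estimates. Our aim is to prove it in full
generality from the definitions.\\[3mm]
{\bf Product estimates.}
Write $P(E)$ for the set of continuous seminorms on a locally convex
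space~$E$. In the terminology of \cite{BaG}, a bilinear map
$b\colon E_1\times E_2\to F$ \emph{admits product estimates} if,
whenever $\pi_{i,j}\in P(F)$ are given for $i,j\in\N$, one can find
$p_i\in P(E_1)$ and $q_j\in P(E_2)$ with
\[
\pi_{i,j}(b(u,v))\leq p_i(u)q_j(v)\qquad
(i,j\in\N,\ u\in E_1,\ v\in E_2).
\]
A constant family $\pi_{i,j}$ shows that such a map is continuous.
The bilinear maps of interest here are the following.

\begin{numba}\label{setting}
Fix locally convex spaces $E_1,E_2,F$, a non-zero continuous bilinear
map $b\colon E_1\times E_2\to F$, and orders
$r,s,t\in\N_0\cup\{\infty\}$ subject to $t\leq r+s$.
The group $G$ is a Lie group, except that any locally compact group is
allowed when $r=s=t=0$. For non-discrete $G$, the space $F$ is required
to be sequentially complete if $G$ is metrizable, and complete
otherwise. Integrating against a left Haar measure $\lambda_G$, put
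\begin{equation}\label{conv}
(\gamma*_b\eta)(x):=\int_G b(\gamma(y),\eta(y^{-1}x))\,d\lambda_G(y).
\end{equation}
This defines the convolution map
\[
\beta_b\colon C^r_c(G,E_1)\times C^s_c(G,E_2)\to C^t_c(G,F),\quad
(\gamma,\eta)\mapsto\gamma*_b\eta.
\]
\end{numba}
The behaviour of $\beta_b$ is governed by three conditions:
\begin{itemize}
\item[(a)] $G$ is $\sigma$-compact;
\item[(b)] $t<\infty$ or $r=s=\infty$;
\item[(c)] $b$ admits product estimates.
\end{itemize}
Continuity of convolution on $C^\infty_c(\R^n)$ was proved by Hirai,
Shimomura, Tatsuuma and Hirai \cite[Proposition~2.3]{Hir}.
For $G$ neither discrete nor compact, Birth and Gl\"ockner showed that
continuity of $\beta_b$ is equivalent to (a)--(c)
\cite[Theorem~A]{BaG}.\\[3mm]
{\bf Main results.}
We keep the lettering of \cite{Glo}, where both of the following
theorems were first proved. The main one contains the theorem of Birth
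and Gl\"ockner.\\[4mm]
{\bf Theorem C.} \emph{In the situation of} \ref{setting}\emph{, the
following holds.}
\begin{itemize}
\item \emph{For finite $G$, the map $\beta_b$ is continuous, and it
admits product estimates exactly when} (c) \emph{holds.}
\item \emph{For infinite discrete $G$, continuity of $\beta_b$ and
product estimates for $\beta_b$ are equivalent. They hold exactly when
$G$ is countable and} (c) \emph{holds.}
\item \emph{For infinite compact $G$, the map $\beta_b$ is continuous,
and it admits product estimates exactly when} (a)--(c) \emph{hold.}
\item \emph{For all other $G$, continuity of $\beta_b$ and product
estimates for $\beta_b$ are each equivalent to} (a)--(c).
\end{itemize}
Let $\theta(M)$ denote the least number of compact sets needed to cover
a space~$M$. For an infinite cardinal $\theta$, the
\emph{$\theta$-neighbourhood property} of a locally convex space $E$
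means that any $\theta$ or fewer members of $P(E)$ are bounded by
multiples of a single $p\in P(E)$.\\[4mm]
{\bf Theorem B.} \emph{Let $r\in\N_0\cup\{\infty\}$ and let $M$ be
non-compact. Assume that $M$ is a paracompact, locally compact space
if $r=0$, and a metrizable $C^r$-manifold of finite dimension if $r>0$.
For every locally convex space $E$, the bilinear map
\[
\Psi\colon C^r_c(M)\times E\to C^r_c(M,E),\quad
(\gamma,v)\mapsto\gamma v
\]
is hypocontinuous. Its continuity is equivalent to the
$\theta(M)$-neighbourhood property of $E$ and, for metrizable $E$, to
normability of $E$.}\\[4mm]
{\bf Relation to earlier work.}
In \cite[Section~8]{Glo}, the necessity part of Theorem~C uses three
results of \cite{BaG}: Theorem~A, its counterpart for discrete groups
(Proposition~6.1), and a discontinuity result for norms of finite order
(Lemma~5.1). Sufficiency is obtained from a criterion for bilinear maps
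on direct sums. That criterion rests on product estimates for
$\R^{(\N)}\times\R^{(\N)}$, and hence on the countable neighbourhood
property and a theorem on products of direct limits. A comparison of
left, right and mixed derivative norms is also needed.

None of these results is used below. For necessity, a single
translation argument converts continuity into product estimates at the
identity, for index sets of any infinite cardinality
$\kappa\leq\theta(G)$. The case $\kappa=\aleph_0$ gives (b) and~(c),
while the case $\kappa=\aleph_1$ is contradictory, which gives~(a).
Condition~(b) comes down to the degree of a polynomial. For
sufficiency, we apply (c) once and sum over a partition of unity.

Several ingredients are inherited. Partitions of unity and the
distribution of derivatives between the two factors are used in
\cite{BaG} and \cite{Glo}; Lemma~\ref{estimate} is a variant of
\cite[Lemma~2.6]{BaG}. Letting the larger of two indices bear an
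estimate is the idea behind \cite[Theorem~A]{Sum} and
\cite[Lemma~8.5]{Glo}. Translates of test functions occur in \cite{BaG},
where the case $\kappa=\aleph_1$ of Lemma~\ref{points} is expressed by
saying that $G$ is \emph{spacious}. We recover $b$ from $\beta_b$ as in
\cite[Lemma~8.1]{Glo}. The obstruction for uncountable index sets is
known (cf.\ \cite{Bis}), and testing on oscillating functions is the
classical way to detect the order of a differential operator. The
continuity criterion in Theorem~B is proved with the same idea as in
\cite{Glo}; the saving there is that one inequality also yields
hypocontinuity.\\[3mm]
{\bf Structure of the article.}
Section~\ref{secprel} fixes notation and proves the basic estimate for
convolution. Theorems~B and~C are proved in Sections~\ref{secB}
and~\ref{secC}, which are independent of each other.

\section{Preliminaries and basic facts}\label{secprel}
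\emph{Generalities.}
Locally convex spaces are real and Hausdorff, locally compact spaces
are Hausdorff, and Lie groups have finite dimension. The natural
numbers $\N$ start with $1$, and $\N_0$ includes $0$. We abbreviate
$i\vee j:=\max\{i,j\}$. A bilinear map on $E_1\times E_2$ is
\emph{hypocontinuous} if its restrictions to $B_1\times E_2$ and
$E_1\times B_2$ are continuous for all bounded sets $B_1\sub E_1$
and $B_2\sub E_2$.\\[2.7mm]
\emph{Spaces of vector-valued test functions.}
Let $M$ be a locally compact space ($r=0$) or a finite-dimensional
$C^r$-manifold ($r>0$). The topology of $C^r(M,E)$ is defined by the
\emph{basic seminorms}
\[
\gamma\mapsto\sup_{x\in L}p(\partial^\alpha\gamma(x)),
\]
where $p\in P(E)$, $|\alpha|\leq r$, and $L$ is a compact subset of a
chart domain, in whose coordinates $\partial^\alpha$ is
taken.\footnote{The iterated differentials used in \cite{Glo} give the
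same topology. In a chart they are combinations of partial derivatives
with polynomial coefficients in the fibre variables, and each partial
derivative is obtained by fixing those variables.}
For $r=0$, any compact $L\sub M$ is allowed. The functions supported in
a compact set $K$ form the subspace $C^r_K(M,E)$, and $C^r_c(M,E)$ is
the locally convex direct limit of these subspaces. Thus a seminorm on
$C^r_c(M,E)$ is continuous exactly when it is so on each $C^r_K(M,E)$.
We omit $E$ from the notation if $E=\R$.

By the product and chain rules, multiplication by a scalar
$C^r$-function and composition with a $C^r$-diffeomorphism (a
homeomorphism if $r=0$) are continuous operators on $C^r_c(M,E)$.
For $\phi\in C^r_c(M)$, the map $E\to C^r_c(M,E)$, $v\mapsto\phi v$ is
continuous as well.

\begin{numba}\label{sums}
Let $(L_a)_a$ be a locally finite family of subsets of $M$; that is,
each compact set meets $L_a$ for only finitely many indices~$a$.
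Let $Q_a$ be continuous seminorms on $C^r_c(M,E)$ with $Q_a(\gamma)=0$
whenever $\Supp(\gamma)\cap L_a=\emptyset$. Then \emph{$\sum_aQ_a$ is a
continuous seminorm}, because the sum is finite on each $C^r_K(M,E)$.
\end{numba}

\begin{numba}\label{norms}
For a Lie group $G$, fix a norm on the Lie algebra of left invariant
vector fields. A \emph{word of length $j$} is an operator
$D=X_1\cdots X_j$ composed of such fields of norm at most~$1$; the word
of length $0$ is the identity. For finite $k\leq r$ and $p\in P(E)$, put
\[
\|\gamma\|_{k,p}:=\sup\{p((D\gamma)(x))\colon x\in G,\
D\mbox{ a word of length}\leq k\}.
\]
For scalar functions and $p=|\cdot|$ we write $\|\gamma\|_k$.
In a chart, the coordinate fields and a basis of left invariant fields
are combinations of each other with smooth coefficients. By the product
rule, the $\|\cdot\|_{k,p}$ therefore define the topology of
$C^r_K(G,E)$. Consequently \emph{they are continuous on $C^r_c(G,E)$,
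and each continuous seminorm on $C^r_K(G,E)$ is bounded by one of them.}
If $G$ is merely a locally compact group and $r=0$, the same holds,
with the identity as the only word.
\end{numba}

\noindent
\emph{Convolution.}
The hypotheses on $F$ in \ref{setting} guarantee that continuous,
compactly supported functions $G\to F$ have integrals. One may
differentiate under the integrals below, since by the mean value
inequality the difference quotients of the integrands converge
uniformly on compact sets, in each seminorm. Note also that
$\Supp(\gamma*_b\eta)\sub\Supp(\gamma)\Supp(\eta)$.

\begin{la}\label{estimate}
In the situation of \emph{\ref{setting}}, let $K\sub G$ be compact and
$n\in\N_0$, $n\leq t$. There is $C=C(K,n)>0$ with the following
property. Let $k\leq r$ and $\ell\leq s$ be in $\N_0$ with
$k+\ell\geq n$, and let $\pi,p,q$ be continuous seminorms such that
$C\pi(b(u,v))\leq p(u)q(v)$ for all $u,v$. Then
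\[
\|\gamma*_b\eta\|_{n,\pi}\leq\|\gamma\|_{k,p}\,\|\eta\|_{\ell,q}
\qquad(\gamma\in C^r_c(G,E_1),\ \eta\in C^s_K(G,E_2)).
\]
\end{la}
\begin{proof}
A word of length at most $n$ can be written as $X_1\cdots X_jD$, with
$j\leq k$ and $D$ of length at most $\ell$. Apply the left invariant
operator $D$ to (\ref{conv}), and then substitute $xy$ for $y$:
\[
D(\gamma*_b\eta)(x)=(\gamma*_bD\eta)(x)
=\int_{K^{-1}}b\big(\gamma(xy),(D\eta)(y^{-1})\big)\,d\lambda_G(y).
\]
With $X^y:=\Ad(y^{-1})X$, we have $x\exp(\tau X)y=xy\exp(\tau X^y)$.
Hence\footnote{These two differentiations also show that
$\gamma*_b\eta$ is $C^s$ and that its left invariant derivatives of
order at most $s$ are $C^r$. So $\gamma*_b\eta$ is $C^{r+s}$, as is
implicit in \ref{setting}.}
\[
X_1\cdots X_jD(\gamma*_b\eta)(x)=\int_{K^{-1}}
b\big((X_1^y\cdots X_j^y\gamma)(xy),(D\eta)(y^{-1})\big)\,d\lambda_G(y).
\]
Let $R\geq1$ bound the operator norm of $\Ad$ on $K$; if $n=0$, just
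take $R=1$. The value of $\pi$ on the integrand is at most
$C^{-1}R^n\|\gamma\|_{k,p}\|\eta\|_{\ell,q}$. Thus any
$C>R^n\lambda_G(K^{-1})$ will do.
\end{proof}

\section{Proof of Theorem B}\label{secB}
Choose a $C^r$-partition of unity $(\phi_j)_{j\in J}$ on $M$ whose
supports $K_j$ are compact, non-empty and locally finite. They cover
$M$, so $\theta(M)\leq|J|$. Each compact set meets only finitely many
of them and $\theta(M)$ is infinite, so $|J|=\theta(M)$.

Let $Q$ be a continuous seminorm on $C^r_c(M,E)$. On $C^r_{K_j}(M,E)$,
it is bounded by a maximum of finitely many basic seminorms, which we
may take to involve the same $p_j\in P(E)$. At a function $\psi v$,
this maximum equals $N_j(\psi)p_j(v)$, where $N_j$ is the corresponding
seminorm on scalar functions. Setting
$A_j(\gamma):=N_j(\phi_j\gamma)$, we get
\begin{equation}\label{eqB}
Q(\gamma v)\leq\sum_{j\in J}Q(\phi_j\gamma v)
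\leq\sum_{j\in J}A_j(\gamma)p_j(v).
\end{equation}
By \ref{sums}, the seminorm $\sum_jc_jA_j$ is continuous on $C^r_c(M)$
for arbitrary numbers $c_j\geq0$.

\emph{Hypocontinuity.} If $B\sub E$ is bounded, put $c_j:=\sup p_j(B)$.
Then $\sup_{v\in B}Q(\gamma v)\leq\sum_jc_jA_j(\gamma)$.
If $B\sub C^r_c(M)$ is bounded, put $a_j:=\sup A_j(B)$. Only finitely
many $a_j$ are non-zero, as otherwise a suitable $\sum_jc_jA_j$ would
be unbounded on~$B$. Thus $\sup_{\gamma\in B}Q(\gamma v)$ is bounded by
the continuous seminorm $\sum_ja_jp_j(v)$. So $\gamma v\to0$ whenever
one factor tends to $0$ and the other stays in a bounded set. Since
\[
\gamma v-\gamma_0v_0=(\gamma-\gamma_0)v+\gamma_0(v-v_0)
=\gamma(v-v_0)+(\gamma-\gamma_0)v_0,
\]
the map $\Psi$ is hypocontinuous.

\emph{Continuity.} If $E$ has the $\theta(M)$-neighbourhood property,
then $p_j\leq c_jp$ for some $p\in P(E)$ and $c_j>0$. Now (\ref{eqB})
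gives $Q(\gamma v)\leq\big(\sum_jc_jA_j(\gamma)\big)p(v)$, and $\Psi$ is
continuous. Conversely, let $\Psi$ be continuous and let $q_j\in P(E)$,
$j\in J$, be arbitrary. Pick $x_j$ with $\phi_j(x_j)>0$. By \ref{sums},
$Q(\zeta):=\sum_jq_j(\zeta(x_j))$ is a continuous seminorm, so
$Q(\gamma v)\leq A(\gamma)p(v)$ with continuous seminorms $A$ and~$p$.
Taking $\gamma=\phi_j$ gives $\phi_j(x_j)q_j\leq A(\phi_j)p$ for
all~$j$, which is the $\theta(M)$-neighbourhood property.

Finally, every normable space has this property. If a metrizable space
has it, a countable defining family of seminorms is bounded by
multiples of one $p\in P(E)$, and $p$ is then a norm defining the
topology.\Punkt

\section{Proof of Theorem C}\label{secC}
We work in the situation of \ref{setting}. For discrete $G$, the
function spaces and their topologies do not depend on the orders of
differentiability. We therefore adopt the convention that
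\emph{$r=s=t=0$ if $G$ is discrete}; in particular, (b) then holds.

\begin{defn}
A \emph{point seminorm} on $C^t_c(G,F)$ is a seminorm
$\zeta\mapsto\pi((D\zeta)(1))$, with $\pi\in P(F)$ and $D$ a word of
length at most~$t$. Let $I$ be a set of infinite cardinality~$\kappa$.
We say that $(\mathrm{E}_\kappa)$ holds if, for each family
$(Q_{i,j})_{i,j\in I}$ of point seminorms, there are continuous
seminorms $A_i$ on $C^r_c(G,E_1)$ and $B_j$ on $C^s_c(G,E_2)$ with
\begin{equation}\label{eqE}
Q_{i,j}(\gamma*_b\eta)\leq A_i(\gamma)B_j(\eta)
\quad\mbox{for all $i,j\in I$ and all $\gamma,\eta$.}
\end{equation}
\end{defn}
Point seminorms are continuous, so product estimates for $\beta_b$
imply $(\mathrm{E}_{\aleph_0})$. To obtain $(\mathrm{E}_\kappa)$ from
mere continuity, we shall move the $Q_{i,j}$ to widely separated points
and add them up.

\begin{la}\label{points}
If $\kappa=|I|$ is infinite and $\kappa\leq\theta(G)$, there are
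$g_i,h_j\in G$ such that the family $(g_ih_j)_{(i,j)\in I\times I}$ is
locally finite.
\end{la}
\begin{proof}
Let $W$ be a compact identity neighbourhood and $V:=W^{-1}W$. For the
ordinals $\alpha<\kappa$, choose recursively
\[
x_\alpha\in G\setminus S_\alpha^4,\qquad\mbox{where }\;
S_\alpha:=V\cup\{x_\delta,x_\delta^{-1}\colon\delta<\alpha\}.
\]
This is possible because the set $S_\alpha^4$ of fourfold products is a
union of fewer than $\kappa$ compact sets.

A translate $gW$ contains $x_\alpha x_\delta$ for at most one pair
$\delta<\alpha$. Indeed, if it also contains $x_{\alpha'}x_{\delta'}$
with $\delta'<\alpha'$, then
$x_\alpha x_\delta\in x_{\alpha'}x_{\delta'}V$. If $\alpha'<\alpha$,
this puts $x_\alpha$ in $S_\alpha^4$. By symmetry, $\alpha=\alpha'$.
Then $x_\delta\in x_{\delta'}V$, which forces $\delta=\delta'$ in the
same way. Finitely many translates of $W$ cover any compact set, so
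$(x_\alpha x_\delta)_{\delta<\alpha}$ is locally finite.

As $S_\alpha$ is symmetric, the argument also applies to the elements
$x_\alpha^{-1}$. Taking inverses, we see that
$(x_\delta x_\alpha)_{\delta<\alpha}$ is locally finite too. Now split
$\kappa$ into two disjoint subsets of cardinality $\kappa$, and let
$(g_i)$ and $(h_j)$ be the corresponding subfamilies of $(x_\alpha)$.
\end{proof}

\begin{la}\label{translate}
If $\beta_b$ is continuous, then $(\mathrm{E}_\kappa)$ holds for each
infinite cardinal $\kappa\leq\theta(G)$.
\end{la}
\begin{proof}
Given point seminorms $Q_{i,j}$, take $g_i,h_j$ from Lemma~\ref{points}
and set
\[
Q(\zeta):=\sum_{i,j\in I}Q_{i,j}\big(x\mapsto\zeta(g_ixh_j)\big)
\qquad(\zeta\in C^t_c(G,F)).
\]
The term with index $(i,j)$ vanishes unless $g_ih_j\in\Supp(\zeta)$, so
$Q$ is a continuous seminorm by \ref{sums}. Hence
$Q(\gamma*_b\eta)\leq A(\gamma)B(\eta)$ for some continuous seminorms
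$A$ and~$B$. Put $\gamma_i(x):=\gamma(g_i^{-1}x)$ and
$\eta_j(x):=\eta(xh_j^{-1})$. Left invariance of $\lambda_G$ gives
$(\gamma_i*_b\eta_j)(g_ixh_j)=(\gamma*_b\eta)(x)$, whence
\[
Q_{i,j}(\gamma*_b\eta)\leq Q(\gamma_i*_b\eta_j)
\leq A(\gamma_i)B(\eta_j).
\]
This is (\ref{eqE}), with $A_i(\gamma):=A(\gamma_i)$ and
$B_j(\eta):=B(\eta_j)$.
\end{proof}

\begin{la}\label{necessary}
$(\mathrm{E}_{\aleph_0})$ implies \emph{(b)} and \emph{(c)}, and
$(\mathrm{E}_{\aleph_1})$ never holds.
\end{la}
\begin{proof}
Write $*$ for scalar convolution, so that
$(\phi u)*_b(\psi v)=(\phi*\psi)\,b(u,v)$. As $b\neq0$, we can fix
$u_0,v_0$ and $\pi_0\in P(F)$ with $\pi_0(b(u_0,v_0))=1$.

\emph{Condition} (c). Choose non-negative $\phi\in C^r_c(G)$ and
$\psi\in C^s_c(G)$ which are positive at~$1$, scaled so that
$(\phi*\psi)(1)=1$. Given $\pi_{i,j}\in P(F)$, apply (\ref{eqE}) to
$Q_{i,j}(\zeta):=\pi_{i,j}(\zeta(1))$. We obtain
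\begin{equation}\label{eqb}
\pi_{i,j}(b(u,v))\leq A_i(\phi u)B_j(\psi v)\qquad(i,j\in I).
\end{equation}
For $I=\N$, these are product estimates for~$b$.

\emph{Failure of $(\mathrm{E}_{\aleph_1})$.} Let $I$ be the set of
countable ordinals. Choose $c_{i,j}\in\N$ such that $j\mapsto c_{i,j}$
is injective on the countable set $\{j\colon j<i\}$, for each~$i$.
If $(\mathrm{E}_{\aleph_1})$ held, then (\ref{eqb}) for
$\pi_{i,j}:=c_{i,j}\pi_0$, evaluated at $(u_0,v_0)$, would give numbers
$a_i,d_j\geq0$ with $c_{i,j}\leq a_id_j$. Since $I$ is uncountable,
$d_j$ is bounded on some countably infinite set $T\sub I$. Take
$i\in I$ above all elements of~$T$. Then $j\mapsto c_{i,j}$ is a bounded
injection $T\to\N$, which is absurd.

\emph{Condition} (b). Assume $(\mathrm{E}_{\aleph_0})$ and $t=\infty$.
By our convention, $G$ is a Lie group of positive dimension. Choose a
left invariant field $X$ of norm~$1$, a function $f\in C^\infty(G)$ with
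$(Xf)(1)>0$, and $0\neq h\in C^\infty_c(G)$ with $Xf>0$ on $\Supp(h)$.
Let $K:=\Supp(h)\cup\Supp(h)^{-1}$. Apply (\ref{eqE}) to
$Q_{i,j}(\zeta):=\pi_0((X^{i+j}\zeta)(1))$, $i,j\in\N$, and to functions
of the form $\gamma u_0$ and $\eta v_0$. By \ref{norms}, there are finite
orders $r_i\leq r$, $s_j\leq s$ and constants $C_{i,j}$ with
\begin{equation}\label{order}
|X^{i+j}(\gamma*\eta)(1)|\leq C_{i,j}\|\gamma\|_{r_i}\|\eta\|_{s_j}
\qquad(\gamma,\eta\in C^\infty_K(G)).
\end{equation}
With $4C_{i,j}$ in place of $C_{i,j}$, this extends to complex-valued
functions. For purely imaginary $z$, insert
\[
\gamma(y):=(he^{-zf})(y^{-1}),\qquad \eta:=he^{zf}.
\]
The right hand side of (\ref{order}) is $O(|z|^{r_i+s_j})$ as
$|z|\to\infty$. On the other hand, with $n:=i+j$,
\[
X^n(\gamma*\eta)(1)=
\int_G\big(he^{-zf}X^n(he^{zf})\big)(y^{-1})\,d\lambda_G(y).
\]
By the product rule, this is a polynomial in $z$ of degree $n$, with
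leading coefficient $\int_G(h^2(Xf)^n)(y^{-1})\,d\lambda_G(y)>0$. Hence
\[
i+j\leq r_i+s_j\qquad\mbox{for all $i,j\in\N$.}
\]
Fixing $j$ shows that the $r_i$ are unbounded, so $r=\infty$. Fixing
$i$ gives $s=\infty$.
\end{proof}

\begin{la}\label{sufficient}
Conditions \emph{(a)--(c)} imply that $\beta_b$ admits product estimates.
\end{la}
\begin{proof}
By (a), there is a partition of unity $(\phi_n)_{n\in\N}$ on $G$ with
compact, locally finite supports, smooth if $G$ is a Lie group (zero
terms are allowed). Given continuous seminorms $P_{i,j}$ on
$C^t_c(G,F)$, put
\[
K_n:=\bigcup_{m\leq n}\Supp(\phi_m),\qquad
P_n:=\max_{i,j\leq n}P_{i,j}.
\]
By \ref{norms}, we have $P_n\leq\|\cdot\|_{t_n,\pi_n}$ on
$C^t_{K_nK_n}(G,F)$ for some finite $t_n\leq t$ and $\pi_n\in P(F)$.
If $t<\infty$, we take $t_n=t$. Set $r_n:=\min\{r,t_n\}$ and
$s_n:=\min\{s,t_n\}$. Then
\[
r_i+s_j\geq t_{i\vee j}.
\]
For $t<\infty$, this follows from $r+s\geq t$. For $t=\infty$, the left
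hand side equals $t_i+t_j$, by~(b). Next, let $C_n:=C(K_n,t_n)$ be as in
Lemma~\ref{estimate}. By (c), there are $p_i\in P(E_1)$ and
$q_j\in P(E_2)$ such that
\[
C_{i\vee j}\,\pi_{i\vee j}(b(u,v))\leq p_i(u)q_j(v).
\]
With $A_i:=\|\cdot\|_{r_i,p_i}$ and $B_j:=\|\cdot\|_{s_j,q_j}$,
Lemma~\ref{estimate} therefore gives
\begin{equation}\label{local}
P_{i\vee j}(\gamma*_b\eta)\leq A_i(\gamma)B_j(\eta)
\quad\mbox{if $\Supp(\gamma)\sub K_i$, $\Supp(\eta)\sub K_j$.}
\end{equation}
Now let $\gamma$ and $\eta$ have arbitrary compact supports. Apply
(\ref{local}) to $\phi_m\gamma$ and $\phi_n\eta$, with the indices
$i\vee m$ and $j\vee n$. Since $P_{i,j}\leq P_{i\vee m\vee j\vee n}$,
we find
\begin{align*}
P_{i,j}(\gamma*_b\eta)
&\leq\sum_{m,n}P_{i,j}\big((\phi_m\gamma)*_b(\phi_n\eta)\big)\\
&\leq\Big(\sum_mA_{i\vee m}(\phi_m\gamma)\Big)
\Big(\sum_nB_{j\vee n}(\phi_n\eta)\Big).
\end{align*}
Both factors are continuous seminorms, by \ref{sums}. The first does
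not depend on $j$, and the second does not depend on~$i$.
\end{proof}

\noindent
{\bf Proof of Theorem C.}
\emph{Case}~1: \emph{$G$ is compact.} Given $\pi\in P(F)$ and finite
$n\leq t$, continuity of $b$ provides $p$ and $q$ as required in
Lemma~\ref{estimate} for $K=G$. That lemma, with $k=\min\{r,n\}$ and
$\ell=\min\{s,n\}$, shows that $\beta_b$ is continuous. Condition~(a)
is automatic. Product estimates for $\beta_b$ imply
$(\mathrm{E}_{\aleph_0})$, and hence (b) and (c) by
Lemma~\ref{necessary}. The converse is Lemma~\ref{sufficient}.

\emph{Case}~2: \emph{$G$ is not compact}, i.e.,
$\theta(G)\geq\aleph_0$. Suppose that $\beta_b$ is continuous.
Lemmas~\ref{translate} and~\ref{necessary} yield (b) and~(c). They also
exclude $\theta(G)\geq\aleph_1$, so (a) holds. In turn, (a)--(c) imply
product estimates by Lemma~\ref{sufficient}, and product estimates
imply continuity.

For non-discrete $G$, these are the last two assertions of the theorem.
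For discrete $G$ they are the first two, because then (b) holds by our
convention and (a) says that $G$ is countable.\Punkt

{\small
\begin{thebibliography}{9}
\bibitem{BaG}
Birth, L. and H. Gl\"ockner,
\emph{Continuity of convolution of test functions on Lie groups},
Canad.\ J. Math.\ {\bf 66} (2014), 102--140; arXiv:1112.4729.
(Results are numbered as quoted in \cite{Glo}.)
\bibitem{Bis}
Bisgaard, T.\,M.,
\emph{The topology of finitely open sets is not a vector space topology},
Arch.\ Math.\ {\bf 60} (1993), 546--552.
\bibitem{Sum}
Gl\"ockner, H.,
\emph{Continuity of bilinear maps on direct sums of topological vector
spaces}, J. Funct.\ Anal.\ {\bf 262} (2012), 2013--2030;
arXiv:1108.0169.
\bibitem{Glo}
Gl\"ockner, H.,
\emph{Upper bounds for continuous seminorms and special properties of
bilinear maps}, Topology Appl.\ {\bf 159} (2012), 2990--3001;
arXiv:1112.1824.
\bibitem{Hir}
Hirai, T., H. Shimomura, N. Tatsuuma and E. Hirai,
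\emph{Inductive limits of topologies, their direct products, and
problems related to algebraic structures},
J. Math.\ Kyoto Univ.\ {\bf 41} (2001), 475--505.
\end{thebibliography}}
\end{document}
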